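\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[square,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ep}{\varepsilon}
\newcommand{\Zv}{Z^{\mathrm{vir}}}
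\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\Sec}{\mathrm{Sec}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\title{Gorenstein points on Calabi--Yau fourfolds and a closed formula for degrees of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the complex numbers, we study Gorenstein points of the Hilbert scheme of a fourfold by means of commuting symmetric matrices. We obtain an analogue of Lehn's formula for the degrees of the secant varieties of a fourfold with numerically trivial canonical class: (i)~the dependence of the generating series on the polarization has a closed form, in terms of elliptic functions and of an infinite product whose exponents are multiples of Lucas numbers; (ii)~the remaining factor, which is trivial for abelian fourfolds, is read off from an explicit determinant.

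The formula computes a virtual volume for every number of points. It gives the actual degrees as long as the non-smoothable Gorenstein points form families of smaller dimension than the smoothable ones. In particular, it gives the degrees of the first fourteen secant varieties.
\end{abstract}

{\let\thefootnote\relax\footnote{{\it Keywords:} Gorenstein algebra, Hilbert scheme, secant variety, Segre class; {\it MSC 2020:} 14C05, 14N07, 14N10, 13H10.}}

\section*{Introduction}

The subject of this paper is the enumerative geometry of Gorenstein points in dimension four. Let $Y$ be a smooth connected complex projective fourfold and $L$ a line bundle on $Y$. Let $\cR_k(Y)$ be the smoothable component of the Hilbert scheme of $k$ points and $L^{[k]}$ the tautological bundle. We consider the Segre numbers
\[
d_k(Y,L):=\int_{\cR_k(Y)} c\big((L^{[k]})^\vee\big)^{-1}.
\]
If $L$ is $(2k-1)$-very ample, the projective bundle of $L^{[k]}$ maps birationally onto the variety $\Sec_k(Y)$ of $k$-secant $(k-1)$-planes, so that $d_k(Y,L)=\deg\Sec_k(Y)$. When the canonical class of $Y$ is numerically trivial, and in the range of $k$ specified below, we obtain:
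\begin{itemize}
\item[(i)] closed forms for the three universal series that govern the dependence of these numbers on $L$ (see the Main Theorem);
\item[(ii)] a determinant, indexed by rectangles, that gives the other two series (see Theorem \ref{th:det}).
\end{itemize}

Secant varieties are one of the reasons for asking which Gorenstein algebras are smoothable \citep{IK,BB}. Much is known about this question in small length. For instance, local Gorenstein algebras with Hilbert function $(1,7,7,1)$ are smoothable \citep{BCR}, and the only non-smoothable Gorenstein algebras of length at most $14$ are local with Hilbert function $(1,6,6,1)$ \citep{CJN}. Here we turn information of this kind into numbers. Let $\Gor_k$ be the Gorenstein locus of the Hilbert scheme of $k$ points of $\Aff^4$, and consider the following condition.
\begin{itemize}
\item[$(\mathrm H_K)$] For every $k\le K$, all irreducible components of $\Gor_k$ other than the smoothable one have dimension less than $4k$.
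\end{itemize}
Condition $(\mathrm H_{14})$ holds by \citep{CJN}.

To write down the formula, put $p=r^2$, $\gamma_m=r^m+r^{-m}$ and
\[
\zeta(\xi)=\sum_{m\in\mathbb Z}\frac{2}{\gamma_m}\,\xi^m,\qquad
\rho(\xi)=\frac52\sum_{m\in\mathbb Z}\frac{\gamma_m}{\gamma_m^2+1}\,\xi^m .
\]
Up to normalization, $\zeta$ is Jacobi's function dn. We denote by $\langle h\rangle$ the constant term in $\xi$ of $h\rho$, and we set
\[
\lambda=\langle\zeta\rangle=1+10\sum_{m\ge1}\frac{p^m}{1+3p^m+p^{2m}},\qquad
w=\frac{p}{\lambda^5}\prod_{j\ge1}(1-p^j)^{5\ell_j}.
\]
Here $\ell_j=(-1)^j(\phi^{2j}+\phi^{-2j})=-3,7,-18,47,\dots$, where $\phi$ is the golden ratio. Thus $w=p-35p^2+935p^3-\cdots$. We define three sequences of rational numbers by
\begin{align*}
\sum_k \mathsf a_kw^k&=\frac{\langle\zeta^4\rangle-\langle\zeta^2\rangle^2}{32\lambda^4}
=w+w^2+12w^3+263w^4+7630w^5+\cdots,\\
\sum_k \mathsf b_kw^k&=\frac{\lambda^2+\langle\zeta^2\rangle-\zeta(1)^2-\zeta(-1)^2}{24\lambda^2}
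=w^2+40w^3+1708w^4+\cdots,\\
\sum_k \mathsf c_kw^k&=-\frac1\lambda\,\Res_{x=\lambda}\ \sum_{m\ge1}\Li_2(e^{m\Theta})\,dx
=\frac12w^2+24w^3+\frac{18133}{16}w^4+\cdots.
\end{align*}
In the last line $\Theta=dx_D/dx$, where $x$ and $x_D$ are the periods \eqref{eq:periods}. The function $e^\Theta$ has a simple pole at $x=\lambda$, and the residue is taken term by term in the power series of $\Li_2$.

\begin{mainthm}
Let $Y$ be a smooth connected projective fourfold with numerically trivial canonical class and Chern classes $c_i$, and let $L$ be a line bundle on $Y$. Let $K=14$, or more generally any integer for which $(\mathrm H_K)$ holds. Then, modulo $q^{K+1}$,
\begin{multline*}
\log\sum_{k\ge0}d_k(Y,L)q^k=\sum_{k\ge1}(-2q)^k\bigg[-\binom{5k-1}{4}\frac{\mathsf a_k}{2k^2}\,L^4+\binom{5k-1}{2}\frac{\mathsf b_k}{4k}\,L^2c_2\\
+(5k-1)\frac{\mathsf c_k}{4}\,Lc_3\bigg]+\sum_{k\ge1}q^k\int_Y\Phi_{k,4}.
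\end{multline*}
The classes $\Phi_{k,4}$ are linear combinations of $c_2^2$ and $c_4$, given explicitly by \eqref{eq:last}.
\end{mainthm}

For surfaces, the corresponding formula was conjectured in \citep{Lehn}. It was proved in \citep{MOP1} when the canonical class is trivial, and in \citep{Voisin,MOP2} in general. In arbitrary dimension, the Segre numbers are universal polynomials in the Chern numbers \citep{Ren}. The case $k=2$ is the double point formula and the case $k=3$ is treated in \citep{Choi}. The residue formulas of \citep{BS,Berczi} involve multidegrees of certain orbit closures, which are known only for small $k$.

Several ideas in the proof come from elsewhere. The periodic complex of an isotropic section is used for Calabi--Yau fourfolds in \citep{OT}, and for four commuting matrices in \citep{KR}. Our integral over the orthogonal group, with a different insertion, is known in physics as the D$(-1)$/D7 instanton integral \citep{BFFGLP,FMP}. Its relation with Seiberg--Witten theory was observed in \citep{BGLP,FMR}. The residue calculus by nilpotent orbits is in the spirit of \citep{KO}. The use of periods to solve dispersionless equations goes back to \citep{Kri}. Finally, $\rho$ is the function that solves the $O(n)$ matrix model of \citep{EK}, at $n=-3$.

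In Section \ref{sec:back} we reduce the problem to an equivariant volume on $\Aff^4$. In Section \ref{sec:gor} we express this volume by symmetric matrices; this is the only step that depends on $(\mathrm H_K)$. In Section \ref{sec:det} we evaluate the resulting integral as a determinant. In Section \ref{sec:kp} we recognize the determinant as a tau function and derive a differential equation for its leading terms. We solve this equation in Section \ref{sec:sol} and conclude in Section \ref{sec:end}.

\section{Background: Segre numbers and equivariant volumes}\label{sec:back}

Let $(\CC^*)^4$ act on $\Aff^4$ with weights $t=(t_1,\dots,t_4)$. Let $\mathbb V_k$ be the variety of pairs $(\Gamma,\varphi)$, where $\Gamma\in\cR_k(\Aff^4)$ and $\varphi$ is a linear form on $\mathcal O_\Gamma$. A fifth factor $\CC^*$ scales $\varphi$ with weight $u$. The \emph{equivariant volume} $Z_k(u,t)=\int_{\mathbb V_k}1$ is defined by localization \citep{EG}. It is a rational function, homogeneous of degree $-5k$ and symmetric in $t$. We put $Z(q;u,t)=\sum_kq^kZ_k$.

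\begin{proposition}\label{prop:global}
The expansion in $u^{-1}$ has the form
\begin{equation}\label{eq:Phi}
t_1t_2t_3t_4\log Z=\sum_{k\ge1}\sum_{j\ge0}q^k\,\Phi_{k,j}(t)\,u^{4-5k-j},
\end{equation}
where $\Phi_{k,j}$ is a symmetric polynomial of degree $j$. Evaluating it on the Chern roots of the tangent bundle, for every $(Y,L)$ we have
\begin{equation}\label{eq:global}
\log\sum_kd_k(Y,L)q^k=\sum_{k\ge1}q^k\sum_{j=0}^4\binom{5k-1}{4-j}\int_YL^{4-j}\,\Phi_{k,j}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $(Y,L)$ is toric. Near a fixed point, $\cR_k(Y)$ is a product of smoothable components of the charts. Hence localization gives
\[
\sum_kq^k\int_{\cR_k(Y)}\frac1{e\big(u\otimes(L^{[k]})^\vee\big)}=\prod_{y}Z(q;u-L_y,T_yY),
\]
where $y$ runs over the fixed points of $Y$. On the left, every coefficient of $q^ku^{-m}$ is a polynomial in $t$.

Take $Y=(\PP^1)^4$ and $L=\mathcal O(n_1,\dots,n_4)$, with weight zero at the origin. The coefficient of $n_1n_2n_3n_4$ in the logarithm of the right-hand side is $t_1t_2t_3t_4\,\partial_u^4\log Z(q;u,-t)$. This proves \eqref{eq:Phi}. Now \eqref{eq:global} follows for every toric pair by localization on $Y$, setting $u=1$.

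For arbitrary $(Y,L)$, each coefficient of the left-hand side of \eqref{eq:global} is a universal linear combination of Chern numbers. Indeed, it is the contribution of the small diagonal computed in the proof of \citep[Theorem 1.1]{Ren}. The Chern numbers of toric pairs span all possible Chern numbers \citep{LP}, so \eqref{eq:global} holds in general.
\end{proof}

We will compute volumes from Hilbert series. Let $P$ be a polynomial ring whose variables have non-zero weights $w_1,\dots,w_l$ for a torus, not necessarily positive. We write the character of a weight $w$ as $e^{-\beta w}$. For a finitely generated graded $P$-module $\cM$ put
\[
\chi(\cM)=\frac{\sum_i(-1)^i\operatorname{char}\operatorname{Tor}_i^P(\cM,\CC)}{\prod_i(1-e^{-\beta w_i})}.
\]
This is additive in exact sequences and does not change when variables are added to $P$. For a positive grading it is the Hilbert series. If $\dim\cM\le D$, then $\lim_{\beta\to0}\beta^D\chi(\cM)$ is the equivariant volume of the $D$-dimensional cycle of $\cM$, that is, its multidegree divided by $\prod w_i$ (see \citep[Chapter 8]{MS}).

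For a virtual character $E=\sum n_i\tau_i$, with monomials $\tau_i$, we write $\PE(E)=\prod(1-\tau_i)^{-n_i}$ and $E^\vee=\sum n_i\tau_i^{-1}$. If $\tau_i=e^{-\beta w_i}$ and no $w_i$ is zero, then $\beta^{\operatorname{rank}E}\PE(E)$ tends to $1/e(E)$, where $e(E)=\prod w_i^{n_i}$.

\section{Gorenstein points and commuting symmetric matrices}\label{sec:gor}

Let $V=\CC^k$ with the standard bilinear form and $G=O(V)$. Let $\fp\cong S^2V$ and $\fg\cong\Lambda^2V$ be the spaces of symmetric and skew-symmetric matrices. We consider the space $N=\fp^4\oplus V$ of tuples $(M_1,\dots,M_4,v)$, where $M_i$ has weight $t_i$ and $v$ has weight $u/2$. Put $T_i=e^{-\beta t_i}$ and $A=e^{-\beta u/2}$. Integrals over a reductive group always refer to the Haar probability measure of a maximal compact subgroup.

Let $\chi_k$ be the rational function that, for $|T_i|,|A|<1$, is given by
\begin{equation}\label{eq:molien}
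\chi_k=\int_G\PE\Big(AV+T_4S^2V+\sum_{i=1}^3T_i(S^2V-T_4\Lambda^2V)\Big)\,dg .
\end{equation}
Let $\cC\subset N$ be the subscheme where the four matrices commute.

\begin{lemma}\label{lem:periodic}
The function $\chi_k$ can be restricted to the hyperplane $t_1+t_2+t_3+t_4=0$. There it equals $\chi(\cM^+)-\chi(\cM^-)$, for two coherent sheaves $\cM^\pm$ on $\cC/\!/G$. Its denominator is a product of factors of the form $1-T_i^m$ and $1-A^2T_1^{a_1}\cdots T_4^{a_4}$.
\end{lemma}

\begin{proof}
Consider the two maps $N\to\fg^3$ given by
\[
I=([M_1,M_4],[M_2,M_4],[M_3,M_4]),\quad J=([M_2,M_3],[M_3,M_1],[M_1,M_2]).
\]
Let $H_j(I)$ be the Koszul homology of $I$. By Molien's formula, $\chi_k=\sum_j(-1)^j\chi(H_j(I)^G)$.

The ring $\CC[N]^G$ is generated by the functions $\tr W$ and $(v,Wv)$, where $W$ is a word in the $M_i$ \citep{Pro}. If $I=0$ and $M_4$ is nilpotent, every word containing $M_4$ has trace zero. So the origin of the cone $\{I=0\}/\!/G$ is cut out by the functions $\tr M_4^m$, the traces of the words in $M_1,M_2,M_3$, and the functions $(v,Wv)$. None of their weights vanishes on the hyperplane. The modules $H_j(I)^G$ are finite over a polynomial ring in finitely many of them. This proves the first assertion.

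The Jacobi identity gives $\sum_i\tr(I_iJ_i)=0$. Hence the operator $\iota_I+J\wedge$ on $\CC[N]\otimes\Lambda^\bullet(\fg^3)$ is odd and has square zero. It preserves weights when $\sum t_i=0$. Its even and odd homology are annihilated by the entries of $I$ and $J$; let $\cM^\pm$ be their $G$-invariants. The spectral sequence of the periodic double complex starts from the modules $H_j(I)^G$ and converges to $\cM^\pm$ in finitely many steps. This gives the stated equality.

Finally, the origin of $\cC/\!/G$ is already cut out by the functions $\tr M_i^m$ and $(v,Wv)$, which gives the form of the denominator.
\end{proof}

\begin{definition}
On the hyperplane $\sum t_i=0$, the \emph{virtual volume} $\Zv_k(u,t)$ is the coefficient of $\beta^{-5k}$ in the Laurent expansion of $\chi_k$. We put $\Zv=\sum_kq^k\Zv_k$.
\end{definition}

\begin{proposition}\label{prop:virtual}
If $(\mathrm H_k)$ holds, then $\Zv_k=Z_k$ on the hyperplane $\sum t_i=0$.
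\end{proposition}

\begin{proof}
A point of $\cC$ defines a linear form $\varphi(f)=(v,f(M)v)$ on $\CC[x_1,\dots,x_4]$. It also defines a zero-cycle of degree $k$, the joint spectrum of the $M_i$. By the description of the invariants, these two data determine its image in $\cC/\!/G$.

The quotient of the polynomial ring by the largest ideal on which $\varphi$ vanishes is a Gorenstein algebra. It is a subquotient of $V$, so it has length $j\le k$ and its support cycle is part of the spectrum. Thus the points of $\cC/\!/G$ with a given $j$ form a set of dimension at most $\dim\Gor_j+j+4(k-j)$. For $j<k$ this is less than $5k$.

For $j=k$ the vector $v$ is cyclic, and $\varphi$ determines $(V,M,v)$ up to a unique isometry. We obtain exactly the pairs $(\Gamma,\varphi)$ in which $\Gamma\in\Gor_k$ and $\varphi$ generates the dualizing module. By $(\mathrm H_k)$, the only component of $\cC/\!/G$ of dimension at least $5k$ is therefore the image $\Sigma$ of $\mathbb V_k$. The map $\mathbb V_k\to\Sigma$ is birational, and it is proper because the Hilbert--Chow morphism is proper. So $\Sigma$ has volume $Z_k$.

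Above a general point of $\Sigma$ the matrix $M_4$ has distinct eigenvalues. There $I$ is a submersion with zero scheme $\cC$, and $G$ acts freely. Hence $\cM^+$ and $\cM^-$ have generic lengths $1$ and $0$ along $\Sigma$. We conclude by Lemma \ref{lem:periodic}.
\end{proof}

From now until Section \ref{sec:end}, all statements concern $\Zv$ and hold to all orders in $q$.

\section{The virtual volume is a sum over sets of rectangles}\label{sec:det}

For a variable $T$, put $[n]_T=T^{(n-1)/2}+T^{(n-3)/2}+\dots+T^{(1-n)/2}$. To a partition $\mu$ of $k$ we attach orthogonal spaces $V_n$, where $\dim V_n$ is the number of parts equal to $n$. We also attach the group $G_\mu=\prod O(V_n)$, its Lie algebra $\fg_\mu$, and the characters
\[
V_\mu=\sum_nV_n[n]_T,\qquad \cT_\mu=TS^2V_\mu-\Lambda^2V_\mu .
\]
For $n\le n'$ let $B_{nn'}=\sum_{i=1}^nT^{i+(n'-n)/2}$. Then $(T-1)[n]_T[n']_T=B_{nn'}-TB_{nn'}^\vee$ and $TS^2[n]_T-\Lambda^2[n]_T=B_{nn}$. It follows that
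\begin{equation}\label{eq:T}
\cT_\mu=\sum_n\big(S^2V_n\,B_{nn}-\Lambda^2V_n\,TB_{nn}^\vee\big)+\sum_{n<n'}V_nV_{n'}\big(B_{nn'}-TB_{nn'}^\vee\big).
\end{equation}
The terms with a plus sign have degree at least $1$ in $T$, and those with a minus sign have degree at most $0$. The parts of degree $1$ and $0$ are $\sum S^2V_n$ and $-\fg_\mu$.

\begin{lemma}\label{lem:orbits}
Let $E$ be a virtual representation of $G$. Consider the rational function that, for $|T|,|T_1|,\dots,|T_l|<1$, is given by
\[
\int_GE\cdot\PE\Big(TS^2V+\sum_iT_i(S^2V-T\Lambda^2V)\Big)dg.
\]
For $|T_1|,\dots,|T_l|<1<|T|$ it equals
\[
\sum_\mu\int_{G_\mu}E(V_\mu)\,\PE\Big(\cT_\mu+\fg_\mu+\sum_iT_iT\,\cT_\mu^\vee\Big)dg.
\]
\end{lemma}

\begin{proof}
We have $S^2V_\mu-T\Lambda^2V_\mu=T\cT_\mu^\vee$. By \eqref{eq:T}, the second expression is holomorphic in the indicated region. Expanding in the $T_i$, we may therefore assume that $l=0$.

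The first integral is then the Hilbert series of $(\CC[\fp]\otimes E)^G$. Its expansion at $T=\infty$ is the Euler characteristic of the local cohomology of this module at the origin of $\fp/\!/G$. This is the invariant part of the local cohomology of $\CC[\fp]\otimes E$ along the nilpotent cone. The cone is a finite union of $G$-orbits, one for each Jordan type $\mu$, and the Euler characteristic is additive over them.

Fix a point of type $\mu$. Its stabilizer is $G_\mu\ltimes\mathsf U$, with $\mathsf U$ unipotent of Lie algebra $\mathfrak u$. The point is also fixed by the scaling action combined with the one-parameter subgroup that turns $V$ into $V_\mu$. Let $\mathsf N$ be the normal space to the orbit, of dimension $c$. The local cohomology sheaf along the orbit lies in degree $c$, and it has a filtration whose associated graded has fibre $\det\mathsf N\otimes\operatorname{Sym}\mathsf N$. Invariant cohomology on the orbit is the cohomology of the stabilizer. Hence the orbit contributes
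\[
(-1)^c\int_{G_\mu}E(V_\mu)\cdot\det\mathsf N\cdot\operatorname{Sym}\mathsf N\cdot\PE(-\mathfrak u^\vee)\,dg .
\]
By $\mathfrak{sl}_2$-theory, $\mathsf N$ has negative degrees in $T$. So all weight spaces are finite-dimensional, and for $|T|>1$ the contribution is $\int E(V_\mu)\PE(\mathsf N^\vee-\mathfrak u^\vee)\,dg$. The exact sequence $0\to\fg_\mu\oplus\mathfrak u\to\fg\to\fp\to\mathsf N\to0$ gives $\mathsf N^\vee-\mathfrak u^\vee=\cT_\mu+\fg_\mu$.
\end{proof}

We parametrize the hyperplane by
\[
t=(\eta-\ep_1,\ \ep_1,\ -\eta-\ep_2,\ \ep_2).
\]
A \emph{rectangle} is a pair $\alpha=(m,n)$ of positive integers. We put
\[
x_\alpha=m\ep_1+n\ep_2,\quad \bar x_\alpha=m\ep_1-n\ep_2,\quad P_\alpha=x_\alpha^2,\quad Q_\alpha=\bar x_\alpha^2,
\]
\[
\Pi_\alpha=\prod_{\substack{-m<i\le m,\ -n<j\le n\\(i,j)\ne(0,0),(m,n)}}(i\ep_1+j\ep_2).
\]
Let $\square_\alpha$ be the set of the $mn$ forms $i\ep_1+j\ep_2$ with $i\in\{1-m,3-m,\dots,m-1\}$ and $j\in\{1-n,3-n,\dots,n-1\}$. We also need the character of rank $4mn$
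\[
E_\alpha=\sum_{j=1}^nT_4^j\Big(1+\sum_{|i|<m}T_2^i\Big)+\sum_{j=0}^{n-1}T_4^j\sum_{0<|i|\le m}T_2^i .
\]
For a family $R=(R_\alpha)$, Cauchy's determinant identity gives
\begin{equation}\label{eq:D}
D(R):=\det\Big(\delta_{\alpha\alpha'}+\frac{R_\alpha}{Q_{\alpha'}-P_\alpha}\Big)
=\sum_{\mathcal S}\prod_{\alpha\in\mathcal S}\frac{R_\alpha}{Q_\alpha-P_\alpha}\prod_{\{\alpha,\alpha'\}\subseteq\mathcal S}C_{\alpha\alpha'}.
\end{equation}
Here $\mathcal S$ runs over the finite sets of rectangles, the last product is over pairs of distinct elements, and
\[
C_{\alpha\alpha'}=\frac{(P_\alpha-P_{\alpha'})(Q_\alpha-Q_{\alpha'})}{(P_\alpha-Q_{\alpha'})(Q_\alpha-P_{\alpha'})}.
\]
We call a function \emph{even} or \emph{odd} according to its behaviour under $(q,u)\mapsto(-q,-u)$. By homogeneity, this substitution acts on $\Zv$ as $t\mapsto-t$.

\begin{theorem}\label{th:det}
Let $\displaystyle R_\alpha=\frac{2(-2q)^{mn}}{\Pi_\alpha\prod_{b\in\square_\alpha}(u+b)}$.
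\begin{itemize}
\item[(i)] For $\eta=0$ we have $\Zv=D(R)$.
\item[(ii)] Modulo $\eta^2$, the odd part of $\Zv$ is $-\frac\eta4\sum_\alpha\sum_{b\in\square_\alpha}\Res_{x=u+b}G_\alpha(x)\,dx$, where
\begin{align*}
G_\alpha(x)&=\Big(\frac1{n^2\ep_2^2}-\frac1{m^2\ep_1^2}\Big)\frac{(2q)^{2mn}\,D(R^{\alpha,x})}{\prod_{e}(x^2-e^2)\prod_{b\in\square_\alpha}((u+b)^2-x^2)},\\
R^{\alpha,x}_{\alpha'}&=R_{\alpha'}\prod_\pm\frac{((x\pm x_\alpha)^2-P_{\alpha'})((x\pm\bar x_\alpha)^2-Q_{\alpha'})}{((x\pm x_\alpha)^2-Q_{\alpha'})((x\pm\bar x_\alpha)^2-P_{\alpha'})},
\end{align*}
and $e$ runs over the $4mn$ weights of $E_\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: two applications of Lemma \ref{lem:orbits}.}
Expand \eqref{eq:molien} in $A$ and apply the lemma with $T=T_4$. Then restrict to the hyperplane, where $T_3T_4=\kappa^{-1}$ and $\kappa=T_1T_2=e^{-\beta\eta}$. The term of $\mu$ is the integral of $\PE$ of
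\[
AV_\mu+\fg_\mu+\cT_\mu+\kappa^{-1}\cT_\mu^\vee+(T_1+T_2)T_4\cT_\mu^\vee .
\]
Apart from $AV_\mu$, the part of degree $0$ in $T_4$ is $\sum_n\big((T_1+T_2)S^2V_n-\kappa^{-1}\Lambda^2V_n\big)$. Since $\fg_\mu$ is self-dual,
\[
\PE(-\kappa^{-1}\fg_\mu)=(-\kappa)^{-\dim\fg_\mu}\det(\fg_\mu)\PE(-\kappa\fg_\mu).
\]
Expand all the other factors in $A$ and $T_4^{-1/2}$. The coefficients are virtual representations of $G_\mu$ over $\CC[T_1^{\pm1},T_2^{\pm1}]$. So the lemma applies again to each $O(V_n)$, now with $T=T_2$ and $l=1$. Summing the expansions, we obtain
\begin{equation}\label{eq:two}
\chi_k=\sum\int_{G'}(-\kappa)^{-\dim\fg_\mu}\det(\fg_\mu)\,\PE(AV+\fg'+\cV)\,dg.
\end{equation}
The sum is over the decompositions $V=\sum_\alpha V_\alpha[m]_{T_2}[n]_{T_4}$ of total rank $k$. The group is $G'=\prod O(V_\alpha)$, with Lie algebra $\fg'$. The characters $\fg_\mu$ and $\cT_\mu$ are formed with $V_n=\sum_mV_{(m,n)}[m]_{T_2}$, and
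\[
\cV=\cT_\mu+\kappa^{-1}\cT_\mu^\vee+(T_1+T_2)T_4\cT_\mu^\vee+(\kappa^{-1}-\kappa)\fg_\mu .
\]
In the variables $\kappa,T_2,T_4$, the part of $\fg'+\cV$ of degree $0$ in both $T_2$ and $T_4$ is $-\kappa\fg'$. So the integrands have no poles when $\beta>0$ and $u\gg-\ep_2\gg-\ep_1\gg|\eta|$. By analytic continuation, \eqref{eq:two} holds in this range.

The factor $\PE(-\kappa\fg')=\det(1-\kappa g\mid\fg')$ vanishes at $\eta=0$ to an order equal to the dimension of the centralizer of $g$. Modulo $\eta^2$, we only need the components of $G'$ on which the general centralizer has dimension $0$ or $1$. By Lemma \ref{lem:periodic}, we may expand in $\eta$ before extracting the coefficient of $\beta^{-5k}$.

\emph{Step 2: the weights for $\kappa=1$.}
Replace every monomial of $\cV$ of negative degree in $T_4$ by its inverse. In the limit $\beta\to0$, each replacement costs a sign. The character $\cT_\mu+\cT_\mu^\vee$ is self-dual of rank $2k$, and its part of degree $0$ is $-2\fg_\mu$. So it has $k+\dim\fg_\mu$ such monomials, counted with signs. The remaining ones come in pairs. Together with the sign in \eqref{eq:two}, the total sign is $(-1)^k$.

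Put $\theta=T_2+T_2^{-1}$. By \eqref{eq:T}, after the replacements $\cV$ becomes
\begin{multline*}
\sum_n\Big((2S^2V_n-\theta\Lambda^2V_n)+T_4^{-1}(\theta S^2V_n-2\Lambda^2V_n)\Big)B_{nn}\\
+\sum_{n<n'}(2-\theta)V_nV_{n'}\big(T_4^{(n+n')/2}-T_4^{(n'-n)/2}\big).
\end{multline*}
In this expression a single rectangle contributes $E_\alpha$. A pair of rectangles contributes
\[
E_{\alpha\alpha'}=\sum_\pm\big(T_2^{\pm(m-m')/2}-T_2^{\pm(m+m')/2}\big)\big(T_4^{(n+n')/2}-T_4^{|n-n'|/2}\big).
\]
Comparing linear factors, for $\alpha\ne\alpha'$ we find
\begin{equation}\label{eq:euler}
e(E_\alpha)=\frac{\Pi_\alpha(Q_\alpha-P_\alpha)}4,\quad
\frac1{e(E_{\alpha\alpha'})}=C_{\alpha\alpha'},\quad
\frac1{e(E_{\alpha\alpha}+2)}=\frac1{n^2\ep_2^2}-\frac1{m^2\ep_1^2}.
\end{equation}

\emph{Step 3: finite centralizers.}
Here the eigenvalues of $g$ on each $V_\alpha$ are distinct and belong to $\{1,-1\}$. Write $V=V_+\oplus V_-$ accordingly. The part of $\cV$ fixed by $g$ has rank $4k$, so the term has order $\beta^{-4k-\dim V_+}$. Only the terms with $V_-=0$ contribute to $\Zv_k$. They correspond to the sets $\mathcal S$ of rectangles of total area $k$, and the identity of $G'$ has measure $2^{-|\mathcal S|}$. At $\eta=0$ the contribution of $\mathcal S$ is
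\[
\prod_{\alpha\in\mathcal S}\frac{(-1)^{mn}\,2^{mn}}{2\,e(E_\alpha)\prod_{b\in\square_\alpha}(u+b)}\prod_{\{\alpha,\alpha'\}\subseteq\mathcal S}\frac1{e(E_{\alpha\alpha'})}.
\]
By \eqref{eq:euler}, this proves (i). For any $\eta$ these terms depend on $u$ only through $\prod(u+b)$. Since $\square_\alpha=-\square_\alpha$, their contribution to $\Zv$ is even.

\emph{Step 4: centralizers of dimension one.}
Here $V=V_0+(z+z^{-1})[m]_{T_2}[n]_{T_4}$, where $V_0$ is as in Step 3 and $z=e^{i\vartheta}$ varies on the unit circle. Apart from the factor $1-\kappa$, we may set $\kappa=1$. The factors that couple $z$ with $V_0$ form a character of rank zero at each of $z=\pm1$, and their product is bounded uniformly in $\beta$. The factors containing $z^{\pm2}$ are $O((\beta^2+\sin^2\vartheta)^{-4mn})$. Those containing $Az^{\pm1}$ are $O(\beta^{-2mn})$, and they are bounded near $z=-1$.

Counting powers of $\beta$, we see that the order $\beta^{-5k}$ is reached only near $z=1$, and only when $V_0$ has no eigenvalue $-1$. Then $V_0$ is given by a set $\mathcal S$. The new terms in Step 2 are
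\[
E_{\alpha\alpha}+(z^2+z^{-2})E_\alpha+(z+z^{-1})\sum_{\alpha'\in\mathcal S}E_{\alpha\alpha'}.
\]
Apply Weyl's integration formula to $O(2)$ if $\alpha\notin\mathcal S$, and to $O(3)$ if $\alpha\in\mathcal S$. In both cases $\PE(\fg'+\cV)\,dg$ becomes $2^{-|\mathcal S|-1}\beta\eta\,\PE(\cV+2)\,d\vartheta/2\pi$ to first order in $\eta$. Put $z^2=e^{\beta x}$. By dominated convergence and \eqref{eq:euler}, the sum over $\mathcal S$ contributes
\[
\frac{\eta}{8\pi i}\int_{-i\infty}^{i\infty}G_\alpha(x)\,dx .
\]
Close the contour on the right. The function $G_\alpha$ is even, and it is also invariant under $x\mapsto-x$. Hence the residues at the poles that do not depend on $u$ are even, and the sum of the residues at the poles $u+b$ is odd. This proves (ii).
\end{proof}

\section{The determinant is a tau function}\label{sec:kp}

Put $\hbar=-4\ep_1\ep_2$, so that $Q_\alpha-P_\alpha=mn\hbar$. For $\mathbf s=(s_1,s_2,\dots)$ define
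\[
\tau(\mathbf s)=D(R(\mathbf s)),\qquad R_\alpha(\mathbf s)=\frac2{\Pi_\alpha}\exp\Big(\frac1\hbar\sum_js_j(Q_\alpha^j-P_\alpha^j)\Big).
\]
This is a power series in $e^{s_1},s_2,s_3,\dots$. To every finite order in $e^{s_1}$ it is a soliton tau function of the KP hierarchy \citep{MJD}. Let $X=x^2$ be a new variable and $[X^{-1}]=(X^{-j}/j)_{j\ge1}$. We set
\[
\psi(X)=\frac{\tau(\mathbf s-\hbar[X^{-1}])}{\tau(\mathbf s)},\qquad F=\hbar^2\log\tau,\qquad \cF=\hbar\log\psi,
\]
\[
S=\sum_js_jX^j+\cF,\qquad U=\partial_{s_1}S.
\]
Note that
\begin{equation}\label{eq:first}
\cF=-\frac{\partial_{s_1}F}{X}+O(X^{-2}).
\end{equation}

We use two known facts about Nekrasov's instanton partition function $Z^{\mathrm{inst}}(X;\fq)$ of pure $SU(2)$ gauge theory. Here $X$ is the square of the difference of the two framing weights.

\begin{theorem}\label{th:nek}\leavevmode
\begin{itemize}
\item[(i)] \textup{(\citep{Pog,FL,HJS}; it is also the limit of \citep[Theorem 4.1]{Yan}.)} We have
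\[
Z^{\mathrm{inst}}(X;\fq)=1+\sum_\alpha\frac{2\fq^{mn}}{\Pi_\alpha}\,\frac{Z^{\mathrm{inst}}(Q_\alpha;\fq)}{P_\alpha-X}.
\]
\item[(ii)] \textup{(\citep{NY05,NO} and \citep[Section 7]{NY04}.)} The series $\hbar\log Z^{\mathrm{inst}}$ is regular at $\ep_1=\ep_2=0$. For $\ep_2=0$ it equals
\[
\cF_\infty-\frac{\ep_1^2}6\log\frac{U_\infty^2-64\fq}{X^2}+O(\ep_1^3),
\]
where $U_\infty=X+\fq\partial_\fq\cF_\infty=X+8\fq/X+\cdots$ is determined by
\[
x=\frac1{2\pi}\int_0^{2\pi}\sqrt{U_\infty+8\sqrt\fq\cos\vartheta}\ d\vartheta.
\]
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:kp}
The coefficients of $F$ and $\cF$ are regular at $\ep_1=\ep_2=0$. For $\ep_2=0$, every derivative $\partial_{s_j}S$ is a polynomial in $U$ with coefficients independent of $X$, and $\cF=-\sum_jX^{-j}\partial_{s_j}F/j$.
\end{lemma}

\begin{proof}
The shift by $-\hbar[X^{-1}]$ multiplies $R_\alpha$ by $(X-Q_\alpha)/(X-P_\alpha)$. From \eqref{eq:D} we get $\psi(\infty)=1$ and $\Res_{X=P_\alpha}\psi=-R_\alpha\psi(Q_\alpha)$. Hence, for $s_2=s_3=\dots=0$, the function $\psi$ satisfies the recursion of Theorem \ref{th:nek}(i), and it equals $Z^{\mathrm{inst}}(X;e^{s_1})$.

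The wave function $\Psi=e^{S/\hbar}$ satisfies the linear equations of the KP hierarchy: $\hbar\partial_{s_j}\Psi$ is a combination of the $(\hbar\partial_{s_1})^i\Psi$, for $i\le j$, with coefficients independent of $X$. Thus $\partial_{s_j}S$ is the unique combination of the series $(\hbar\partial_{s_1}+U)^i1$ that has the form $X^j+O(X^{-1})$. This expresses $\partial_{s_j}\cF$ polynomially in $\hbar$, the coefficients of $\cF$ and their $s_1$-derivatives. Regularity now follows from Theorem \ref{th:nek}(ii) and \eqref{eq:first}. The other assertions follow by setting $\hbar=0$.
\end{proof}

We now choose the times. Put $\delta_\ep f(x)=(f(x+\ep)-f(x-\ep))/2\ep$. Let $f_\ep$ be the series in $x^2$ and $u^{-2}$, vanishing at $x=0$, such that $\delta_{\ep_1}\delta_{\ep_2}f_\ep=-\log(1-x^2/u^2)$. Summing this equation over $x\in\square_\alpha$ gives
\[
\frac{f_\ep(\bar x_\alpha)-f_\ep(x_\alpha)}\hbar=-\sum_{b\in\square_\alpha}\log\Big(1+\frac bu\Big).
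\]
So Theorem \ref{th:det}(i) says that, for $\eta=0$,
\begin{equation}\label{eq:times}
F=16\,\ep_1^2\ep_2^2\log\Zv\qquad\text{when}\quad\sum_js_jX^j=sX+f_\ep(x),\quad e^s=-\frac{2q}u .
\end{equation}
We regard $s$ and $u$ as independent variables. For $\ep_2=0$ we have
\begin{equation}\label{eq:feps}
f_\ep=f+\frac{\ep_1^2}6\log\Big(1-\frac X{u^2}\Big)+O(\ep_1^4),\qquad \partial_x^2f=-\log\Big(1-\frac X{u^2}\Big),
\end{equation}
and we write $F=F_0+\ep_1^2F_2+O(\ep_1^3)$.

From now on, $S=sX+f+\cF$ and $U=\partial_sS$ denote the values at $\ep_1=\ep_2=0$ for these times. They are power series in $e^s$ and $u^{-2}$, apart from the term $sX$. By Lemma \ref{lem:kp},
\begin{equation}\label{eq:flow}
\partial_uS=H(U),\qquad \partial_uU=\partial_s\big(H(U)\big),
\end{equation}
where $H(U)$ is the part of non-negative degree in the Laurent expansion of $\partial_uf$ in $U$. Since $\partial_uf=O(u^{-3})$, the second equation determines $U$ recursively from its value $U_\infty$ at $u=\infty$.

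\begin{lemma}\label{lem:odd}
Put $\Theta=\partial_x^2S-4\log X$. Modulo $\eta^2$, the lowest term in $t$ of the odd part of $t_1t_2t_3t_4\log\Zv$ is
\[
-\frac{\eta(\ep_1^2-\ep_2^2)}4\ \Res_{x=u}\ \sum_{m\ge1}\Li_2(e^{m\Theta})\,dx .
\]
\end{lemma}

\begin{proof}
The family $R^{\alpha,x}$ is obtained from $R$ by shifting each $s_j$ by
\[
\frac\hbar j\sum_\pm\big((x\pm x_\alpha)^{-2j}-(x\pm\bar x_\alpha)^{-2j}\big)=-\frac{mn\hbar^2}j\big(\partial_x^2X^{-j}+O(\ep^2)\big).
\]
By Lemma \ref{lem:kp}, the ratio $D(R^{\alpha,x})/D(R)$ is regular at $\ep=0$, with value $\exp(mn\,\partial_x^2\cF)$. Moreover,
\[
e^\Theta=\frac{4q^2\exp(\partial_x^2\cF)}{x^8(u^2-x^2)}.
\]
Write the sum of residues in Theorem \ref{th:det}(ii) as an integral over a fixed small circle around $u$. Then the term we want is
\[
-\frac\eta4\sum_{m,n}\Big(\frac{\ep_1^2}{n^2}-\frac{\ep_2^2}{m^2}\Big)\Res_{x=u}e^{mn\Theta}\,dx. \qedhere
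\]
\end{proof}

\section{The differential equation is solved by elliptic functions}\label{sec:sol}

Let $r>0$ be small. In this section we multiply the function $\zeta$ of the Introduction by a parameter $\nu>0$, without changing its name, and we put $u=\langle\zeta\rangle=\nu\lambda$.

The functions $\zeta$ and $\rho$ extend meromorphically to $\CC^*$, with simple poles at the odd powers of $r$. They are invariant under $\xi\mapsto1/\xi$, and
\begin{equation}\label{eq:func}
\zeta(p\xi)=-\zeta(\xi),\qquad \rho(p\xi)+3\rho(\xi)+\rho(\xi/p)=0 .
\end{equation}
To check the second equation, let $\rho_m$ be the coefficient of $\xi^m$ in $\rho$. Crossing the pole at $r$ changes it into $\rho_m-\frac52r^{-m}$. So on the unit circle the left-hand side has coefficients $(\gamma_m^2+1)\rho_m-\frac52\gamma_m=0$. The first equation is checked in the same way.

Put $\zeta_\pm=\zeta(\pm1)$. The function $\zeta$ has degree two on $\CC^*/p^{2\mathbb Z}$. It maps the unit circle onto $[\zeta_-,\zeta_+]$, and it maps the annulus $p<|\xi|<1$ isomorphically onto the complement of $\pm[\zeta_-,\zeta_+]$ in $\PP^1$. The circle $|\xi|=r$ goes to the imaginary axis.

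\begin{lemma}\label{lem:resolvent}
For $z=\zeta(\xi)$ and $p<|\xi|<1$ we have
\[
-\rho(\xi)\frac{d\xi}\xi=W(z)\,dz,\qquad W(z)=\Big\langle\frac1{z-\zeta}+\frac32\,\frac1{z+\zeta}\Big\rangle .
\]
\end{lemma}

\begin{proof}
Let $g(\xi)=-\frac25\big(2\rho(\xi)+3\rho(p/\xi)\big)$. By \eqref{eq:func},
\[
g(\xi)+g(p^2/\xi)=0,\qquad g(\xi)+g(1/\xi)=2\rho(\xi).
\]
The first identity shows that $-g\,d\xi/\xi$ descends to a form on $\PP^1\setminus[\zeta_-,\zeta_+]$, whose only pole is a simple one at infinity. By Cauchy's formula and the second identity, this form is $\langle1/(z-\zeta)\rangle\,dz$. The substitution $\xi\mapsto p/\xi$ changes $z$ into $-z$. The claim follows from $\rho(\xi)=g(\xi)-\frac32g(p/\xi)$.
\end{proof}

For the moment, let $U$ be an independent complex variable. Put
\[
U_0=\langle\zeta^2\rangle,\qquad U_\pm=U_0-\zeta_\mp^2,\qquad y=\sqrt{U-U_0+\zeta(\xi)^2}.
\]
For $U\notin[U_0,\infty)$, the function $y$ has two branch points in the annulus $r<|\xi|<1/r$. They collide exactly when $U=U_\pm$. For $U_+<U<U_0$ they are the ends of a real segment $\sigma$ through $-1$, and we define
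\begin{equation}\label{eq:periods}
x(U)=\langle y\rangle,\qquad x_D(U)=-2\int_\sigma y\,\rho\,\Big|\frac{d\xi}{\xi}\Big| .
\end{equation}
Then $x(U_0)=u$. The function $X=x^2$ is univalent for $|U|>Cr\nu^2$, with $C$ a constant, and
\begin{equation}\label{eq:variance}
U=X+\frac{\langle\zeta^4\rangle-\langle\zeta^2\rangle^2}{4X}+O(X^{-2}).
\end{equation}

The double cover of the annulus defined by $y$ has genus one, and its anti-invariant homology has rank two. The functions $x$ and $x_D$ are a basis of the periods of $y\rho\,d\xi/\xi$. By the Picard--Lefschetz formula, they continue analytically on the complement of $[U_0,\infty)\cup\{U_\pm\}$, with constant monodromy matrices of determinant one. Their singular parts at $U_\pm$ are holomorphic multiples of $(U-U_\pm)\log(U-U_\pm)$. For $x$, the multiplier does not vanish at $U_\pm$.

Let $\delta$ be any derivative in $(r,\nu)$ at fixed $U$, and denote derivatives in $U$ by a prime. It follows that
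\begin{equation}\label{eq:wronskian}
x\,x_D'-x_D\,x'\quad\text{and}\quad \delta x_D\,x'-\delta x\,x_D'\quad\text{are holomorphic on }\CC\setminus[U_0,\infty),
\end{equation}
because they are single-valued and grow at most like a power of a logarithm at $U_\pm$.

\begin{lemma}\label{lem:theta}
Define $s$ by $e^s=u^4w$, with $w$ as in the Introduction. Then
\[
\frac{dx_D}{dx}+4\log X+\log\Big(1-\frac X{u^2}\Big)
\]
is holomorphic for $|U|>Cr\nu^2$ and at infinity, where its value is $2s$.
\end{lemma}

\begin{proof}
Take $U_+<U<U_0$ and $z_0=\sqrt{U_0-U}$. By Lemma \ref{lem:resolvent},
\[
x_D'=2\int_{z_0}^{\zeta_-}\frac{W(z)\,dz}{\sqrt{z^2-z_0^2}},
\]
and the boundary values of $W$ on $[\zeta_-,\zeta_+]$ are purely imaginary. For $\zeta>z_0$ we have the elementary integrals
\[
\operatorname{Re}\int_{z_0}^\infty\frac{dz}{(z+i0\pm\zeta)\sqrt{z^2-z_0^2}}=\pm\frac{\operatorname{arccosh}(\zeta/z_0)}{\sqrt{\zeta^2-z_0^2}}.
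\]
We use them to integrate $W$ from $z_0$ to $\infty$, and then subtract the integral from $\zeta_+$ to $\infty$. This gives
\begin{equation}\label{eq:xD}
x_D'+x'\log(U_0-U)=\Big\langle\frac{\log(\zeta+y)}y\Big\rangle-2\int_r^1\frac{\rho}{y}\,\frac{d\xi}\xi .
\end{equation}
The right-hand side is holomorphic on $\CC\setminus(-\infty,U_+]$, and it is $O(|U|^{-1/2}\log|U|)$ at infinity.

A loop around both $U_+$ and $U_-$ sends $x$ to $-x$. Since the determinant is one, it changes $dx_D/dx$ by a constant. Hence the function in the statement is a multiple of $\log U$ plus a function holomorphic for $|U|>Cr\nu^2$ and at infinity. It remains to find its limit as $U\to+\infty$.

For $m\ge1$ we have $\rho_m(r^{-m}-r^m)=\frac52\big(1+\sum_j\ell_jp^{mj}\big)$. As $\xi\downarrow r$ we have $\zeta\sim2\nu/(1-r/\xi)$. Termwise integration therefore gives
\[
\int_\xi^1\rho\,\frac{d\xi}\xi=\frac52\log\frac{\zeta(\xi)}{2\nu}-\log r-\frac52\sum_j\ell_j\log(1-p^j)+o(1).
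\]
The integral $\sqrt U\int_r^1\rho\,d\xi/(y\xi)$ has the same expansion, with $2\sqrt U$ in place of $\zeta(\xi)$. Divide \eqref{eq:xD} by $x'\sim1/(2\sqrt U)$. We get
\[
\frac{dx_D}{dx}+\log(U_0-U)+4\log U\ \longrightarrow\ 2\log\Big(p\,\nu^5\prod_j(1-p^j)^{5\ell_j}\Big)=2s+2\log u. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:solution}
The inverse function of $X(U)$ is the series $U$ of Section \ref{sec:kp}, and $dx_D/dx=\Theta$.
\end{proposition}

\begin{proof}
We use $(s,u)$ as parameters in place of $(r,\nu)$. By Lemma \ref{lem:theta} and the monodromy around both $U_\pm$, the function $x_D+4x\log X$ is an odd Laurent series in $x$. It has no term in $1/x$, because $x\,dx_D-x_D\,dx$ has no residue by \eqref{eq:wronskian}. So, by Lemma \ref{lem:theta} again,
\[
x_D=\partial_x\big(6X-2X\log X+\widetilde S\big),\qquad \widetilde S=sX+f+\widetilde\cF,
\]
where $\widetilde\cF$ is holomorphic for $|U|>Cr\nu^2$ and vanishes at infinity.

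The derivative of $\widetilde S$ with respect to a parameter, at fixed $x$, has differential $(\delta x_D\,x'-\delta x\,x_D')\,dU$. By \eqref{eq:wronskian} this derivative is holomorphic in the disc $|U|<U_0$. In particular $\partial_s\widetilde S=X+O(X^{-1})$ is an entire function of $U$, and by \eqref{eq:variance} it equals $U$. Likewise $\partial_u\widetilde S$ is the non-negative part of $\partial_uf$. So $\widetilde S$ and $U$ satisfy \eqref{eq:flow}.

We have $\zeta^2-U_0=4\nu^2r(\xi+\xi^{-1})+O(r^2)$ and $\rho=1+O(r)$. Both are invariant under $(r,\xi)\mapsto(-r,-\xi)$. Hence the $j$-th moment $\langle(\zeta^2-U_0)^j\rangle$ is $u^{2j}w^{\lceil j/2\rceil}$ times a power series in $w=e^su^{-4}$. It follows that $U$ is a power series in $e^s$ and $u^{-2}$, and that it reduces to $U_\infty$ at $u=\infty$. By uniqueness it is the series of Section \ref{sec:kp}.

Finally, $\widetilde\cF-\cF$ is now independent of $s$ and $u$. It is $O(X^{-1})$ and homogeneous of degree $2$ in $x$, so it is zero.
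\end{proof}

\begin{proposition}\label{prop:coefficients}
We have
\[
\partial_s^2F_0=-\frac{\langle\zeta^4\rangle-\langle\zeta^2\rangle^2}4,\qquad
\partial_sF_2=\frac{U_0-u^2-U_+-U_-}6 .
\]
\end{proposition}

\begin{proof}
The first formula follows from \eqref{eq:first} and \eqref{eq:variance}.

The term $F_2$ has two sources. One is the correction \eqref{eq:feps} to the times. By Lemma \ref{lem:kp} it contributes $\frac16\cF|_{X=u^2}$, whose $s$-derivative is $(U_0-u^2)/6$.

The other is the correction to the initial value in Theorem \ref{th:nek}(ii). It produces a term $\ep_1^2S_2$ in $S$, with $S_2=O(X^{-1})$. Linearizing \eqref{eq:flow}, we find that $(\partial_u-H'(U)\partial_s)S_2$ contains no negative powers of $U$. Together with the value at $u=\infty$, this condition determines $S_2$. We claim that
\[
S_2=-\frac16\log\frac{(U-U_+)(U-U_-)}{X^2}.
\]
The value at $u=\infty$ is correct, since $U_\pm\to\pm8e^{s/2}$.

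Let $H_s$ be obtained from $H$ by differentiating its coefficients in $s$. Then \eqref{eq:flow} reads $(\partial_u-H'\partial_s)U=H_s$ at fixed $x$. Equivalently, $(\partial_u-H'\partial_s)x=-H_s\,x'$ at fixed $U$. Comparing the coefficients of $\log(U-U_\pm)$ at $U=U_\pm$ gives
\[
\partial_uU_\pm-H'(U_\pm)\,\partial_sU_\pm=H_s(U_\pm).
\]
Therefore
\[
(\partial_u-H'\partial_s)\log(U-U_\pm)=\frac{H_s(U)-\partial_uU_\pm+H'(U)\,\partial_sU_\pm}{U-U_\pm}
\]
is holomorphic in the disc $|U|<U_0$. This proves the claim. By \eqref{eq:first}, the term $S_2$ contributes $-(U_++U_-)/6$ to $\partial_sF_2$.
\end{proof}

\section{Degrees of secant varieties of Calabi--Yau fourfolds}\label{sec:end}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:global}, we need the polynomials $\Phi_{k,j}$ for $j\le4$, modulo $c_1$. By Proposition \ref{prop:virtual}, for $k\le K$ we can compute them from $\Zv$. On the hyperplane $c_1=0$ we have
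\[
c_2\equiv-\ep_1^2-\ep_2^2,\quad c_4\equiv\ep_1^2\ep_2^2\pmod\eta,\qquad c_3\equiv\eta(\ep_1^2-\ep_2^2)\pmod{\eta^2}.
\]
Moreover $w=e^su^{-4}=-2q/u^5$, and $\partial_s=w\partial_w$ at fixed $u$. Proposition \ref{prop:coefficients} says that
\[
\partial_s^2F_0=-8u^4\sum_k\mathsf a_kw^k,\qquad \partial_sF_2=-4u^2\sum_k\mathsf b_kw^k.
\]
Using \eqref{eq:times} for the even terms, and Lemma \ref{lem:odd} with Proposition \ref{prop:solution} for the odd term, we get
\[
\Phi_{k,0}=-\frac{(-2)^k\mathsf a_k}{2k^2},\qquad \Phi_{k,1}=0,\qquad
\Phi_{k,2}=\frac{(-2)^k\mathsf b_k}{4k}\,c_2,\qquad \Phi_{k,3}=\frac{(-2)^k\mathsf c_k}4\,c_3 .
\]
The polynomials $c_2^2$ and $c_4$ remain linearly independent at $\eta=0$. So by Theorem \ref{th:det}(i), the class $\Phi_{k,4}$ is determined by
\begin{equation}\label{eq:last}
\Phi_{k,4}(-\ep_1,\ep_1,-\ep_2,\ep_2)=\text{coefficient of }q^ku^{-5k}\text{ in }\ \ep_1^2\ep_2^2\log D(R).
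\end{equation}
It remains to substitute in \eqref{eq:global}.
\end{proof}

The first values given by \eqref{eq:last} are $\Phi_{1,4}=0$, $\Phi_{2,4}=\frac12(c_4-c_2^2)$ and $\Phi_{3,4}=112c_2^2-\frac{272}3c_4$.

\begin{corollary}
Let $Y$ be an abelian fourfold, $k\le14$, and $L$ a $(2k-1)$-very ample line bundle of degree $d=L^4$. Then $\deg\Sec_k(Y)$ is the coefficient of $q^k$ in
\[
\exp\Big(-d\sum_{j\ge1}\binom{5j-1}4\frac{\mathsf a_j}{2j^2}(-2q)^j\Big).
\]
For example,
\[
120\deg\Sec_5(Y)=d^5-1260\,d^4+558460\,d^3-101523600\,d^2+6226665984\,d .
\]
\end{corollary}

\begin{remark}
For $k=2$ the Main Theorem gives
\[
2d_2=(L^4)^2-126L^4+36L^2c_2+9Lc_3-c_2^2+c_4,
\]
which is the double point formula. For $k=3,4$, the numbers $\mathsf a_k,\mathsf b_k,\mathsf c_k$ agree with the values that the residue method of \citep{BS,Berczi} produces from the Thom series of the singularities $A_2$ and $A_3$. These checks are not used in the proof.
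\end{remark}

\begin{remark}
We do not determine the largest $K$ for which $(\mathrm H_K)$ holds. It is less than $140$. Indeed, the Gorenstein points with local Hilbert function $(1,4,10,20,35,35,20,10,4,1)$ form a family of dimension $579>4\cdot140$ \citep{Ia}. Where $(\mathrm H_K)$ fails, we prove the formula only for the virtual volume, and we make no claim about the actual degrees.

Every further irreducibility result for $\Gor_k$, and even a mere bound on the dimensions of its components, extends the enumerative range. Conversely, a failure of the formula for some $k$ would exhibit a non-smoothable component of $\Gor_j$ of dimension at least $4j$, for some $j\le k$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem[B\'erczi(2023)]{Berczi} G. B\'erczi, Tautological integrals on Hilbert scheme of points I, arXiv:2303.14807.

\bibitem[B\'erczi and Szenes(2021)]{BS} G. B\'erczi, A. Szenes, Multiple-point residue formulas for holomorphic maps, arXiv:2112.15502.

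\bibitem[Bertone et al.(2022)]{BCR} C. Bertone, F. Cioffi, M. Roggero, Smoothable Gorenstein points via marked schemes and double-generic initial ideals, \emph{Exp. Math.} 31 (2022).

\bibitem[Bill\`o et al.(2009)]{BFFGLP} M. Bill\`o, L. Ferro, M. Frau, L. Gallot, A. Lerda, I. Pesando, Exotic instanton counting and heterotic/type I$'$ duality, \emph{JHEP} 07 (2009), 092.

\bibitem[Bill\`o et al.(2010)]{BGLP} M. Bill\`o, L. Gallot, A. Lerda, I. Pesando, F-theoretic vs microscopic description of a conformal $N=2$ SYM theory, arXiv:1008.5240.

\bibitem[Buczy\'nska and Buczy\'nski(2014)]{BB} W. Buczy\'nska, J. Buczy\'nski, Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes, \emph{J. Algebraic Geom.} 23 (2014), 63--90.

\bibitem[Casnati et al.(2015)]{CJN} G. Casnati, J. Jelisiejew, R. Notari, Irreducibility of the Gorenstein loci of Hilbert schemes via ray families, \emph{Algebra Number Theory} 9 (2015), 1525--1570.

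\bibitem[Choi(2023)]{Choi} D. Choi, Degree of the 3-secant variety, arXiv:2302.00913.

\bibitem[Edidin and Graham(1998)]{EG} D. Edidin, W. Graham, Localization in equivariant intersection theory and the Bott residue formula, \emph{Amer. J. Math.} 120 (1998), 619--636.

\bibitem[Eynard and Kristjansen(1995)]{EK} B. Eynard, C. Kristjansen, Exact solution of the $O(n)$ model on a random lattice, \emph{Nuclear Phys. B} 455 (1995), 577--618.

\bibitem[Fateev and Litvinov(2010)]{FL} V. Fateev, A. Litvinov, On AGT conjecture, \emph{JHEP} 02 (2010), 014.

\bibitem[Fucito et al.(2009)]{FMP} F. Fucito, J. F. Morales, R. Poghossian, Exotic prepotentials from D$(-1)$D7 dynamics, \emph{JHEP} 10 (2009), 041.

\bibitem[Fucito et al.(2011)]{FMR} F. Fucito, J. F. Morales, D. Ricci Pacifici, Multi instanton tests of holography, \emph{JHEP} 09 (2011), 120.

\bibitem[Hadasz et al.(2010)]{HJS} L. Hadasz, Z. Jask\'olski, P. Suchanek, Proving the AGT relation for $N_f=0,1,2$ antifundamentals, \emph{JHEP} 06 (2010), 046.

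\bibitem[Iarrobino(1984)]{Ia} A. Iarrobino, Compressed algebras: Artin algebras having given socle degrees and maximal length, \emph{Trans. Amer. Math. Soc.} 285 (1984), 337--378.

\bibitem[Iarrobino and Kanev(1999)]{IK} A. Iarrobino, V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Kazhdan and Okounkov(2022)]{KO} D. Kazhdan, A. Okounkov, On the unramified Eisenstein spectrum, preprint, 2022.

\bibitem[Kool and Rennemo(2025)]{KR} M. Kool, J. V. Rennemo, Proof of a magnificent conjecture, preprint, 2025.

\bibitem[Krichever(1994)]{Kri} I. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories, \emph{Comm. Pure Appl. Math.} 47 (1994), 437--475.

\bibitem[Lee and Pandharipande(2012)]{LP} Y.-P. Lee, R. Pandharipande, Algebraic cobordism of bundles on varieties, \emph{J. Eur. Math. Soc.} 14 (2012), 1081--1101.

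\bibitem[Lehn(1999)]{Lehn} M. Lehn, Chern classes of tautological sheaves on Hilbert schemes of points on surfaces, \emph{Invent. Math.} 136 (1999), 157--207.

\bibitem[Marian et al.(2017)]{MOP1} A. Marian, D. Oprea, R. Pandharipande, Segre classes and Hilbert schemes of points, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 239--267.

\bibitem[Marian et al.(2019)]{MOP2} A. Marian, D. Oprea, R. Pandharipande, The combinatorics of Lehn's conjecture, \emph{J. Math. Soc. Japan} 71 (2019), 299--308.

\bibitem[Miller and Sturmfels(2005)]{MS} E. Miller, B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[Miwa et al.(2000)]{MJD} T. Miwa, M. Jimbo, E. Date, \emph{Solitons}, Cambridge Univ. Press, 2000.

\bibitem[Nakajima and Yoshioka(2004)]{NY04} H. Nakajima, K. Yoshioka, Lectures on instanton counting, in \emph{Algebraic structures and moduli spaces}, CRM Proc. Lecture Notes 38 (2004), 31--101.

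\bibitem[Nakajima and Yoshioka(2005)]{NY05} H. Nakajima, K. Yoshioka, Instanton counting on blowup I, \emph{Invent. Math.} 162 (2005), 313--355.

\bibitem[Nekrasov and Okounkov(2006)]{NO} N. Nekrasov, A. Okounkov, Seiberg--Witten theory and random partitions, in \emph{The unity of mathematics}, Progr. Math. 244 (2006), 525--596.

\bibitem[Oh and Thomas(2023)]{OT} J. Oh, R. P. Thomas, Counting sheaves on Calabi--Yau 4-folds, I, \emph{Duke Math. J.} 172 (2023), 1333--1409.

\bibitem[Poghossian(2009)]{Pog} R. Poghossian, Recursion relations in CFT and $N=2$ SYM theory, \emph{JHEP} 12 (2009), 038.

\bibitem[Procesi(1976)]{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem[Rennemo(2017)]{Ren} J. V. Rennemo, Universal polynomials for tautological integrals on Hilbert schemes, \emph{Geom. Topol.} 21 (2017), 253--314.

\bibitem[Voisin(2019)]{Voisin} C. Voisin, Segre classes of tautological bundles on Hilbert schemes of surfaces, \emph{Algebr. Geom.} 6 (2019), 186--195.

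\bibitem[Yanagida(2010)]{Yan} S. Yanagida, Five-dimensional SU(2) AGT conjecture and recursive formula of deformed Gaiotto state, arXiv:1005.0216.

\end{thebibliography}

\end{document}
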